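# Limit theorems in $L^1$ under bounded projective conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dede proved a central limit theorem for stationary $L^1$-valued sequences whose series of martingale projections converges absolutely. We show that it is enough for the signed partial sums of this series to be bounded. This condition is necessary and sufficient for the theorem to hold under every change of signs of the projections. We also weaken the Dedecker–Rio type criterion in $L^1$ to a one-sided bound along a subsequence, and show that this bound gives both the weak and the almost sure invariance principle. As an application, the strong invariance principle for the empirical Wasserstein distance holds under the Dedecker–Merlevède condition without strong mixing.

## 1. Introduction

### 1.1 Setting

Let $T$ be an invertible, bimeasurable, ergodic, measure preserving transformation of $(\Omega,\mathcal A,\mathbb P)$. Let $\mathcal F_0\subset T^{-1}\mathcal F_0$, and put
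$$\mathcal F_k=T^{-k}\mathcal F_0,\qquad E_k=\mathbb E(\cdot\mid\mathcal F_k),\qquad P_k=E_k-E_{k-1}.$$
Subscripts on the letters $X,Y,Z,D,f,g,u$ denote shifts, so $Z_k=Z\circ T^k$. We write $S_n(Z)=Z_1+\dots+Z_n$.

Let $\mu$ be a $\sigma$-finite measure such that $B=L^1(\mu)$ is separable. We identify $B$-valued random variables with jointly measurable functions of $(\omega,t)$. Let $\mathcal E=L^1(\mu;L^2(\mathbb P))$, with norm
$$N(Z)=\int\|Z(t)\|_2\,\mu(dt).$$
Minkowski's inequality gives $\mathbb E\|Z\|_B^2\le N(Z)^2$.

We call $X$ *adapted* if $E_0X=X$, and *regular* if $E_{-\infty}X=0$ and $E_\infty X=X$. We call $D$ a *martingale difference* if $P_0D=D$. For $X\in\mathcal E$ we put $p_k=P_0X_k$.

We consider three limit theorems.

- **CLT:** $S_n(X)/\sqrt n$ converges in law in $B$ to a centered Gaussian variable $G$.
- **WIP:** the normalized polygonal partial sum process converges in law in $C([0,1],B)$ to a Brownian motion.
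- **ASIP:** on an enlarged probability space there are independent copies $G^{(i)}$ of $G$ with $\|S_n(X)-\sum_{i\le n}G^{(i)}\|_B=o(\sqrt{n\log\log n})$ almost surely.

### 1.2 Known results

Three projective criteria are known for $X\in\mathcal E$. Their real-valued prototypes are mutually independent [DV].

**Hannan type.** Dede [D, Theorem 2.1] proved the CLT for regular $X$ with
$$\sum_{k\in\mathbb Z}N(p_k)<\infty.\tag{H}$$
For adapted $X$, Cuny [C, Section 5] obtained the WIP and the ASIP under the same hypothesis.

**Maxwell–Woodroofe type.** Cuny [C] proved the WIP and the ASIP for adapted $X$ with
$$\sum_{n\ge1}n^{-3/2}N(E_0S_n(X))<\infty.\tag{MW}$$
As a condition on the size of $E_0S_n(X)$, this is optimal [PU].

**Dedecker–Rio type.** For real adapted $X$, Dedecker and Rio [DR] proved the WIP when $XE_0S_n(X)$ converges in $L^1(\mathbb P)$. Bigot [B] extended the CLT to a class of 2-smooth spaces, which does not include $L^1$. In $L^1$, Dedecker and Merlevède [DM1, Section 4] proved the CLT under
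$$\int\sqrt{L(t)}\,\mu(dt)<\infty,\qquad L(t)=\sup_n\Big\|X(t)\sum_{k=0}^nE_0X_k(t)\Big\|_1,\tag{DM}$$
together with convergence assumptions, for almost every $t$, on the series $\sum_kE_0X_k(t)$ and $\sum_kX(t)E_0X_k(t)$. In [DM2] they proved the ASIP for the empirical Wasserstein distance of strongly mixing sequences.

### 1.3 New results

A regular $X\in\mathcal E$ is the sum of its projections $P_{-k}X=p_k\circ T^{-k}$. For a bounded real sequence $c$, put
$$X^c=\sum_{k\in\mathbb Z}c_kP_{-k}X.$$
By orthogonality and dominated convergence, this series converges in $\mathcal E$, uniformly for $\|c\|_\infty\le1$. Define
$$U(X)=\sup\Big\{N\Big(\sum_kc_kp_k\Big):\ c\text{ finitely supported},\ |c_k|\le1\Big\}.$$
Clearly $U(X)\le\sum_kN(p_k)$. Let $K_G$ be the real Grothendieck constant.

**Theorem 1.** *Let $X\in\mathcal E$ be regular. The following are equivalent.*

*(a) $U(X)<\infty$.*

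*(b) For every bounded sequence $c$, $X^c$ satisfies the CLT.*

*(c) For every $\varepsilon\in\{-1,1\}^{\mathbb Z}$, the sequence $\|S_n(X^\varepsilon)\|_B/\sqrt n$ is bounded in probability.*

*If they hold, then $D=\sum_kp_k$ converges unconditionally in $\mathcal E$, and*
$$N\big(S_n(X)-S_n(D)\big)=o(\sqrt n).\tag{1}$$
*Thus $S_n(X)/\sqrt n$ converges to the centered Gaussian law with the covariance of $D$. Moreover, for every finitely supported real sequence $a$,*
$$N\Big(\sum_ia_iX_i\Big)\le K_G\,U(X)\Big(\sum_ia_i^2\Big)^{1/2}.\tag{2}$$

Condition (H) is unchanged when the $p_k$ are multiplied by signs. By Theorem 1, $U(X)<\infty$ is the weakest sufficient condition for the CLT that has this property.

The improvement is strict. In Example 1 we have $U(X)<\infty$, although $S_n(X(t))/\sqrt n$ is not tight for any $t$. None of the three known criteria applies to that sequence, whatever the filtration. Example 2 shows that the conclusion of Theorem 1 cannot be upgraded to the WIP.

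For real-valued $X$, the sufficiency of (a) follows easily from Heyde's criterion [H], and we claim no novelty in that case. In $L^1$, Example 1 shows that one cannot argue separately for each $t$. We use Grothendieck's inequality instead.

The second theorem weakens (DM) and also yields the ASIP. For adapted $X$ put
$$H_n(X)=\sum_{k=0}^{n-1}\Big(1-\frac kn\Big)E_0X_k,\qquad \ell(t)=\liminf_{n\to\infty}\mathbb E\Big[\big(X(t)\,H_n(X(t))\big)^+\Big].$$

**Theorem 2.** *Let $X\in\mathcal E$ be adapted, and suppose that*
$$\int\sqrt{\ell(t)}\,\mu(dt)<\infty.\tag{L}$$
*Then there is a martingale difference $D\in\mathcal E$ such that*
$$\int\Big\|\max_{k\le n}|S_k(X(t))-S_k(D(t))|\Big\|_2\,\mu(dt)=o(\sqrt n),\tag{3}$$
$$\|S_n(X)-S_n(D)\|_B=o(\sqrt{n\log\log n})\quad\text{a.s.}\tag{4}$$
*Consequently $X$ satisfies the CLT, the WIP and the ASIP, with the covariance of $D$.*

Since $H_n$ is an average of the partial sums in (DM), we have $\ell\le L$. Theorem 2 therefore drops the convergence assumptions, replaces the supremum by a lower limit, and replaces the absolute value by the positive part.

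The hypothesis is strictly weaker even for real sequences. Take $X_k=\xi_k+(-1)^k\zeta$, where $\zeta$ and the $\xi_k$ are independent random signs. Then $\ell<\infty$, but $\sum_kXE_0X_k$ diverges.

In the real case, Theorem 2 also shows that the Dedecker–Rio condition implies the ASIP, and hence the law of the iterated logarithm. To my knowledge this is new. For strongly mixing sequences under the corresponding quantile condition, it is due to Rio [R].

Now let $Y$ be real, integrable and $\mathcal F_0$-measurable, with distribution function $F$. Let $F_n$ be the empirical distribution function of $Y_1,\dots,Y_n$. The quantity $\int|F_n-F|\,dt$ is the Wasserstein distance of order 1 between the empirical and the marginal law. Put
$$\alpha_k(t)=\|\mathbb P(Y_k\le t\mid\mathcal F_0)-F(t)\|_1,\qquad\tilde\alpha(k)=\sup_t\alpha_k(t).$$

**Corollary 3.** *Suppose that $\int_{\mathbb R}(\sum_{k\ge0}\alpha_k(t))^{1/2}dt<\infty$. This holds in particular if*
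$$\int_0^\infty\Big(\sum_{k\ge0}\min\{\tilde\alpha(k),\mathbb P(|Y|>t)\}\Big)^{1/2}dt<\infty.\tag{5}$$
*Then $X(t)=\mathbf 1_{Y\le t}-F(t)$ satisfies the WIP and the ASIP in $L^1(dt)$. If $G$ is the limit of $\sqrt n(F_n-F)$, then almost surely*
$$\limsup_n\sqrt{\frac n{2\log\log n}}\int|F_n-F|\,dt=\sup_{\|\varphi\|_\infty\le1}\Big\|\int\varphi(t)G(t)\,dt\Big\|_2 .$$

Under (5), the CLT is in [DM1]. The almost sure statement for the Wasserstein distance was known in two cases:

- under (5) with Rosenblatt's strong mixing coefficients in place of $\tilde\alpha$ [DM2];
- with the coefficients $\tilde\alpha$, under the more restrictive condition $\sum_kk^{-1/2}\int_0^\infty\min\{\tilde\alpha(k),\mathbb P(|Y|>t)\}^{1/2}dt<\infty$ [C].

We do not improve (MW) itself. However, it also gives a martingale approximation [C, Section 5], and such approximations add. So the CLT holds for any sum of three terms satisfying, respectively, Theorem 1(a), (L) and (MW) for the same filtration. This class strictly contains those covered by the three criteria of Section 1.2.

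## 2. Results used

**(T1) Martingales in $L^1$.** A martingale difference $D\in\mathcal E$ satisfies the CLT [D, Theorem 4.1], and also the WIP and the ASIP [C, Propositions 3.2 and 3.3]. The limit $G_D$ has the covariance of $D$. Furthermore,
$$\mathbb E\|G_D\|_B=\sqrt{2/\pi}\,N(D),\qquad\mathbb E\|G_D\|_B^2\le N(D)^2.\tag{6}$$
Indeed, $\mathbb E\|S_n(D)\|_B^2\le nN(D)^2$. This gives the second statement and the convergence of first moments. The first statement follows by applying the real martingale CLT and dominated convergence to $\int n^{-1/2}\,\mathbb E|S_n(D(t))|\,\mu(dt)$.

**(T2) Grothendieck's inequality** [LP]. For $y_1,\dots,y_r$ in any space $L^1(\nu)$, and any finite real matrix $(b_{jk})$,
$$\int\Big(\sum_j\Big|\sum_kb_{jk}y_k\Big|^2\Big)^{1/2}d\nu\le K_G\max_k\Big(\sum_jb_{jk}^2\Big)^{1/2}\max_{\varepsilon_k=\pm1}\Big\|\sum_k\varepsilon_ky_k\Big\|_{L^1(\nu)}.$$
For simple functions this is the usual matrix form, and the general case follows by density.

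**(T3) Komlós' theorem** [K]. A sequence bounded in $L^1(\mathbb P)$ has a subsequence whose Cesàro means converge almost surely to an integrable limit.

**(T4) Martingale inequalities.** Let $M$ be a real martingale with $M_0=0$, and let $[M]_n$ be the sum of its first $n$ squared increments. Davis' inequality [Da] states that
$$\mathbb E\max_{k\le n}|M_k|\le C\,\mathbb E\big([M]_n^{1/2}\big).$$
If $M$ is square integrable, with predictable variation $\langle M\rangle$, then for $x,y>0$ (Bercu and Touati [BT])
$$\mathbb P\big(M_n\ge x,\ [M]_n+\langle M\rangle_n\le y\big)\le e^{-x^2/(2y)}.\tag{7}$$
Indeed, $e^{s-s^2/2}\le1+s+s^2/2$ for all real $s$. Hence $\exp(\theta M_n-\frac{\theta^2}2([M]_n+\langle M\rangle_n))$ is a supermartingale, and one takes $\theta=x/y$.

Throughout, $C$ denotes a universal constant that may change from line to line.

## 3. Proof of Theorem 1

**Lemma 4.** *For $z_1,\dots,z_r\in\mathcal E$ and a finite real matrix $(b_{jk})$,*
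$$\int\Big(\sum_j\Big\|\sum_kb_{jk}z_k(t)\Big\|_2^2\Big)^{1/2}\mu(dt)\le K_G\max_k\Big(\sum_jb_{jk}^2\Big)^{1/2}\max_{\varepsilon_k=\pm1}N\Big(\sum_k\varepsilon_kz_k\Big).$$

*Proof.* Let $\Gamma(t)$ be the matrix $(\mathbb E z_k(t)z_l(t))_{k,l}$, and let $\gamma$ be the standard Gaussian measure on $\mathbb R^r$. Put $y_k(t,\xi)=(\Gamma(t)^{1/2}\xi)_k$. For all real $c_k$,
$$\int\Big|\sum_kc_ky_k(t,\xi)\Big|\,\gamma(d\xi)=\sqrt{2/\pi}\,\Big\|\sum_kc_kz_k(t)\Big\|_2 .$$
In particular, $\|\sum\varepsilon_ky_k\|_{L^1(\mu\otimes\gamma)}=\sqrt{2/\pi}\,N(\sum\varepsilon_kz_k)$. By Jensen's inequality for the Euclidean norm,
$$\int\Big(\sum_j\Big|\sum_kb_{jk}y_k(t,\xi)\Big|^2\Big)^{1/2}\gamma(d\xi)\ge\sqrt{2/\pi}\,\Big(\sum_j\Big\|\sum_kb_{jk}z_k(t)\Big\|_2^2\Big)^{1/2}.$$
Integrate in $t$ and apply (T2) with $\nu=\mu\otimes\gamma$. ∎

Write
$$X^{[m]}=\sum_{|k|\le m}p_k\circ T^{-k},\qquad D^{[m]}=\sum_{|k|\le m}p_k,\qquad U_m=U(X-X^{[m]}).$$
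Thus $U_m$ is the supremum defining $U(X)$, restricted to sequences supported in $\{|k|>m\}$. In Steps 1–3 we assume (a).

**Step 1: inequality (2).** We have
$$\sum_ia_i\,X^{[m]}\circ T^i=\sum_j\Big(\sum_{|k|\le m}a_{j+k}\,p_k\Big)\circ T^j .$$
For almost every $t$, the terms indexed by $j$ are orthogonal in $L^2(\mathbb P)$. Lemma 4 with $b_{jk}=a_{j+k}$ therefore bounds the $N$-norm of this sum by $K_GU(X)(\sum a_i^2)^{1/2}$. Since $X^{[m]}\to X$ in $\mathcal E$, (2) follows.

**Step 2: $U_m\to0$.** The sequence $U_m$ is nonincreasing. Suppose that $U_m>\delta>0$ for all $m$. Then there are finite sums $z_i=\sum_kc^{(i)}_kp_k$, $i\ge1$, with $|c^{(i)}_k|\le1$ and $N(z_i)>\delta$, such that the sequences $c^{(i)}$ have disjoint supports. The Cauchy–Schwarz inequality and Lemma 4 with the identity matrix give
$$\delta\sqrt r\le\frac1{\sqrt r}\sum_{i\le r}N(z_i)\le\int\Big(\sum_{i\le r}\|z_i(t)\|_2^2\Big)^{1/2}\mu(dt)\le K_GU(X).$$
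This is false for large $r$. So $U_m\to0$. Hence $\sum p_k$ converges unconditionally in $\mathcal E$ to a martingale difference $D$, and $N(D-D^{[m]})\le U_m$.

**Step 3: (a) implies (1) and (b).** Telescoping, (2) and orthogonality give, respectively,
$$N\big(S_n(X^{[m]}-D^{[m]})\big)\le2\sum_{|k|\le m}|k|N(p_k),$$
$$N\big(S_n(X-X^{[m]})\big)\le K_GU_m\sqrt n,\qquad N\big(S_n(D-D^{[m]})\big)\le U_m\sqrt n .$$
Therefore $\limsup_nN(S_n(X-D))/\sqrt n\le(K_G+1)U_m$ for every $m$. This proves (1), and the CLT follows from (T1). Since $X^c$ is regular and $U(X^c)\le\|c\|_\infty U(X)$, we obtain (b).

Clearly (b) implies (c).

**Step 4: (c) implies (a).** The map $\varepsilon\mapsto X^\varepsilon$ is continuous from the compact space $\{-1,1\}^{\mathbb Z}$ to $\mathcal E$. For each $x$, the map $Z\mapsto\mathbb P(\|Z\|_B>x)$ is lower semicontinuous on $\mathcal E$. So the sets
$$\mathcal K_r=\Big\{\varepsilon:\ \mathbb P\big(\|S_n(X^\varepsilon)\|_B>r\sqrt n\big)\le\tfrac1{16}\text{ for all }n\Big\},\qquad r\in\mathbb N,$$
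are closed. By (c) they cover the space. By Baire's theorem, some $\mathcal K_r$ contains a cylinder $\{\varepsilon:\varepsilon_k=\varepsilon^0_k\text{ for }|k|\le m\}$.

Let $J\subset\{|k|>m\}$ be finite, and let $\eta_k=\pm1$ for $k\in J$. Put
$$Z=\sum_{k\in J}\eta_kP_{-k}X,\qquad z=\sum_{k\in J}\eta_kp_k .$$
Take $\varepsilon=\eta$ and $\varepsilon'=-\eta$ on $J$, and $\varepsilon=\varepsilon'=\varepsilon^0$ elsewhere. Both sequences lie in the cylinder, and $Z=(X^\varepsilon-X^{\varepsilon'})/2$. Hence $\mathbb P(\|S_n(Z)\|_B>r\sqrt n)\le1/8$ for all $n$.

Step 3 applies to $Z$ and shows that $S_n(Z)/\sqrt n$ converges in law to $G_z$. Therefore $\mathbb P(\|G_z\|_B>r)\le1/8$. If $z\ne0$, the Paley–Zygmund inequality and (6) give
$$\mathbb P\Big(\|G_z\|_B>\tfrac12\mathbb E\|G_z\|_B\Big)\ge\frac1{2\pi}>\frac18 .$$
Thus $\mathbb E\|G_z\|_B\le2r$, that is, $N(z)\le\sqrt{2\pi}\,r$. By convexity $U_m\le\sqrt{2\pi}\,r$. Finally,
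$$U(X)\le U_m+\sum_{|k|\le m}N(p_k)<\infty.\qquad∎$$

## 4. Two examples

**Example 1: the CLT holds in $L^1$ and fails at every point.** We use the Hilbert matrix, as in the classical construction of Menshov's divergent orthogonal series.

Let $\mu$ be Lebesgue measure on $(0,1]$. For $m\ge1$ put $q=2^{m^3}$ and $I_i=((i-1)/q,i/q]$, and define
$$y_{m,j}=m^{-2}\sum_{1\le i\le q,\ i\ne j}\frac{\mathbf 1_{I_i}}{i-j},\qquad1\le j\le q .$$
List these functions in lexicographic order as $x_1,x_2,\dots$. They have three properties.

- The function $\sum_jx_j(t)^2$ is bounded by $\frac{\pi^2}3\sum_m m^{-4}$.
- By Hilbert's inequality, $\|\sum_jc_jy_{m,j}\|_{L^2(\mu)}\le\pi m^{-2}$ whenever $|c_j|\le1$. So all finite sums $\sum c_jx_j$ with $|c_j|\le1$ have $L^1$-norm at most $\pi^3/6$.
- For $t\in I_i$ we have $\sum_{j<i}y_{m,j}(t)\ge m^{-2}\log i\ge m^{-2}\log(tq)$, which tends to infinity with $m$. So the partial sums $s_J(t)=\sum_{j\le J}x_j(t)$ are unbounded for every $t$.

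Let $(\xi_i)$ be independent standard normal variables with their natural filtration, and put
$$X=\sum_{j\ge1}x_j\,\xi_{-2^j}.$$
Then $X\in\mathcal E$ is regular, $p_{2^j}=x_j\xi_0$, and all other $p_k$ vanish. Thus $U(X)\le\pi^3/6$, and the CLT holds in $L^1$.

On the other hand, let $n=2^{J+1}$. For $1\le l\le2^J$, the coefficient of $\xi_l$ in $S_n(X(t))$ is $s_J(t)$. So $S_n(X(t))/\sqrt n$ is Gaussian with variance at least $s_J(t)^2/2$, and this sequence is not tight for any $t$.

Each of (H), (MW) and (DM), for any filtration, implies $\sup_n\|S_n(X(t))\|_2/\sqrt n<\infty$ for almost every $t$. This follows from Fubini's theorem and the corresponding real variance bounds. All three criteria therefore fail here.

**Example 2: $U(X)<\infty$ does not imply the WIP, even for $B=\mathbb R$.** For each $m\ge1$ put $q=2^{m^3}$ and take the following two sequences. All of them, for all $m$, are independent.

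- $(\eta_i)$ is i.i.d., equal to each of $\pm\sqrt q$ with probability $1/(2q)$, and to $0$ otherwise.
- $(\zeta_i)$ is a stationary Markov chain on $\{-1,1\}$ that changes sign with probability $1/q$ at each step.

The product system is mixing. Let $\mathcal F_0$ be generated, for all $m$, by all the $\eta_i$ and by the $\zeta_i$ with $i\le0$. Put
$$h_i=\sum_{0<|j|\le q}\frac{\eta_{i-j}}j,\qquad Y^{(m)}=h_0\zeta_0,\qquad X=\sum_mm^{-2}Y^{(m)} .$$

The sums $\sum_{j\le q}\sin(j\theta)/j$ are bounded uniformly in $q$ and $\theta$. Hence $\|\sum c_kh_k\|_2^2\le C\sum c_k^2$. With $\rho=1-2/q$, we have $P_0Y^{(m)}_k=\rho^kh_k(\zeta_0-\rho\zeta_{-1})$ for $k\ge0$, and $P_0Y^{(m)}_k=0$ for $k<0$. Therefore
$$U(Y^{(m)})^2\le C(1-\rho^2)\sum_{k\ge0}\rho^{2k}=C .$$
Each $Y^{(m)}$ is regular, so $X$ is regular, and $U(X)<\infty$.

Consider the event that $\zeta$ is constant on $[1,2q]$, that exactly one $\eta_i$ with $-q<i\le3q$ is nonzero, and that its index $i$ lies in $[1,q]$. Its probability is $(1-1/q)^{6q-2}\ge4^{-6}$. On this event,
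$$|S_{i+q}(Y^{(m)})-S_i(Y^{(m)})|\ge\sqrt q\log q.$$
The process $(Y^{(m)}_k)_k$ is symmetric and independent of the other components. It follows that
$$\mathbb P\Big(\max_{k\le2q}|S_k(X)|\ge\tfrac12m\sqrt q\log2\Big)\ge\tfrac12\cdot4^{-6}\qquad\text{for all }m.$$
So $\max_{k\le n}|S_k(X)|/\sqrt n$ is not tight, and the WIP fails.

## 5. Proof of Theorem 2

As in [DM1], we work at a fixed $t$ and then integrate. We first construct a martingale–coboundary decomposition in the sense of Gordin [G], using the averages $H_n$ as in Wu and Woodroofe [WW]. The transfer function $u$ is not known to be integrable. We then show that integrability of the product $fu$ is enough to make the coboundary negligible.

### 5.1 The decomposition

Let $f\in L^2(\mathcal F_0)$ be real, and write $H_n=H_n(f)$. We need three facts:
$$2\,\mathbb E(fH_n)=\|f\|_2^2+\frac1n\|S_n(f)\|_2^2,\tag{8}$$
$$\|P_0H_n\|_2^2\le\frac1n\|S_n(f)\|_2^2,\tag{9}$$
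$$H_n\circ T-H_n=(P_0H_n)\circ T-f+\frac1nE_0S_n(f).\tag{10}$$

Identity (8) follows by expanding $\|S_n(f)\|_2^2$. For (9), write
$$P_0H_n=\frac1n\sum_{j=1}^n(P_jS_n(f))\circ T^{-j},$$
and use the Cauchy–Schwarz and Bessel inequalities. For (10), combine
$$H_n-E_0(H_n\circ T)=f-\tfrac1nE_0S_n(f)\qquad\text{and}\qquad(P_0H_n)\circ T=H_n\circ T-E_0(H_n\circ T).$$

**Lemma 5.** *Suppose that $\ell=\liminf_n\mathbb E[(fH_n)^+]<\infty$. Then there are a martingale difference $D\in L^2$ and a finite $\mathcal F_0$-measurable function $u$ such that*
$$f=D_1+u-u_1,\qquad\|f\|_2^2+\|D\|_2^2\le2\ell,\qquad\mathbb E|fu|\le2\ell.\tag{11}$$

*Proof.* We may assume that $f\ne0$. Choose a subsequence $(n_i)$ along which $\mathbb E[(fH_n)^+]\to\ell$. By (8), $\mathbb E(fH_n)\ge0$, so $\mathbb E|fH_n|\le2\,\mathbb E[(fH_n)^+]$. Along the subsequence, (8) also gives
$$\limsup\frac1n\|S_n(f)\|_2^2\le2\ell-\|f\|_2^2 .$$
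In particular, the last term of (10) tends to $0$ in $L^2$ along it. By (9), we may assume that $P_0H_{n_i}$ converges weakly in $L^2$. Its limit $D$ is a martingale difference with $\|D\|_2^2\le2\ell-\|f\|_2^2$.

By Mazur's theorem, there are finite convex combinations $v^{(j)}$ of $\{H_{n_i}:i\ge j\}$ with $P_0v^{(j)}\to D$ in $L^2$. Using (10) and passing to a subsequence, we get
$$v^{(j)}\circ T-v^{(j)}\to D_1-f\quad\text{a.s.},\qquad\limsup_j\mathbb E|fv^{(j)}|\le2\ell.\tag{12}$$
Both properties are preserved by taking subsequences and Cesàro means. By (T3), we may therefore also assume that $fv^{(j)}$ converges almost surely to a finite limit.

The set on which $v^{(j)}$ has a finite limit then contains $\{f\ne0\}$, up to a null set. By (12), this set is $T$-invariant up to a null set. By ergodicity it has probability one. Put $u=\lim v^{(j)}$. Then (11) follows from (12) and Fatou's lemma. ∎

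### 5.2 The coboundary is negligible

Put $b_n=\sqrt{n\log\log(16n)}$. Then $b_n\ge\sqrt n$ and $b_{2n}\le2b_n$.

**Lemma 6.** *Let $f,D,u,\ell$ be as in Lemma 5, and put $W_n=\max_{0\le k\le n}|u_k-u_0|$. Then*
$$\|W_n\|_2\le C\sqrt{n\ell},\qquad\|W_n\|_2=o(\sqrt n),\tag{13}$$
$$\mathbb E\sup_n\frac{W_n}{b_n}\le C\sqrt\ell,\qquad\frac{W_n}{b_n}\to0\quad\text{a.s.}\tag{14}$$

*Proof.* We may assume that $\ell>0$. Since $u_1-u=D_1-f\in L^2$, we have $W_n\in L^2$.

**Step 1: a pathwise inequality.** Fix $R\ge0$ and define
$$\psi(x,y)=\operatorname{sgn}(x-y)\min\{|x-y|,(|x|-R)^+\},\qquad\Psi(x,y)=\int_y^x\psi(s,y)\,ds .$$
The number $\psi(x,y)$ is the median of $x-y$ and $\pm(|x|-R)^+$. So $\psi$ is 1-Lipschitz in $x$. It also vanishes for $|x|\le R$. Hence
$$\Psi(x',y)-\Psi(x,y)\le\psi(x,y)(x'-x)+\tfrac12(x'-x)^2\,\mathbf 1_{\max(|x|,|x'|)>R}.\tag{15}$$

Next, $\Psi(x,y)$ is the integral of $|\psi(\cdot,y)|$ over the interval with endpoints $x$ and $y$. In that interval, the set where $|\psi(\cdot,y)|\le r$ has length at most $r+2(R+r)$. Therefore
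$$\Psi(x,y)\ge\int_0^\infty(|x-y|-2R-3r)^+\,dr=\tfrac16\big((|x-y|-2R)^+\big)^2.\tag{16}$$

Define
$$g=\big(|fu|+D_1^2+E_0(D_1^2)\big)\mathbf 1_{|u|>R}+\tfrac12(D_1-f)^2\,\mathbf 1_{\max(|u|,|u_1|)>R},$$
and put $A_n=\sum_{i=0}^{n-1}g_i$ and $\delta_R=\mathbb Eg$. By (11), $\delta_0\le7\ell$. By dominated convergence, $\delta_R\to0$ as $R\to\infty$.

The variables $\psi_i=\psi(u_i,u_0)$, $i\ge0$, are $\mathcal F_i$-measurable and satisfy
$$|\psi_i|\le\min\{|u_i-u_0|,|u_i|\}\,\mathbf 1_{|u_i|>R}.\tag{17}$$
In particular $\psi_i\in L^2$, so $M_k=\sum_{i=0}^{k-1}\psi_iD_{i+1}$ is a martingale.

Apply (15) with $x=u_i$, $x'=u_{i+1}$ and $y=u_0$, and sum over $0\le i<k$. Use $u_{i+1}-u_i=D_{i+1}-f_i$ and $|\psi_if_i|\le|u_if_i|\mathbf 1_{|u_i|>R}$. Together with (16), this gives
$$\tfrac16\big((|u_k-u_0|-2R)^+\big)^2\le M_k+A_k.\tag{18}$$

**Step 2: proof of (13).** By (17), $[M]_n\le W_n^2A_n$. Take the maximum over $k\le n$ in (18). Davis' inequality and the Cauchy–Schwarz inequality give
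$$\tfrac16\|(W_n-2R)^+\|_2^2\le C\|W_n\|_2\sqrt{n\delta_R}+n\delta_R .$$
If $\|W_n\|_2\ge4R$, the left side is at least $\|W_n\|_2^2/24$. Solving the resulting quadratic inequality, we get in all cases
$$\|W_n\|_2\le4R+C\sqrt{n\delta_R}.$$
Taking $R=0$ gives the first part of (13). Letting $n\to\infty$ and then $R\to\infty$ gives the second.

**Step 3: a Gaussian tail bound.** Let $w>0$, and let $\lambda\ge4R$ satisfy $\lambda^2\ge48w$. Put $\tau=\inf\{k\ge0:|u_k-u_0|\ge\lambda\}$.

For $i<\tau$, (17) gives $|\psi_i|\le\lambda\mathbf 1_{|u_i|>R}$. So the stopped martingale $M'_k=M_{k\wedge\tau}$ is square integrable, and
$$[M']_n+\langle M'\rangle_n\le\lambda^2A_n.$$
On the event $\{W_n\ge\lambda,\ A_n\le w\}$, inequality (18) at time $\tau$ gives $M'_n\ge\lambda^2/24-w\ge\lambda^2/48$. By (7),
$$\mathbb P(W_n\ge\lambda,\ A_n\le w)\le\exp\Big(-\frac{\lambda^2}{4608\,w}\Big).$$

Let $s>0$ and $x\ge1$. Take $n=2^j$, $w=sn$ and $\lambda=96\sqrt{xs}\,b_n$. Whenever this $\lambda$ is at least $4R$, we obtain
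$$\mathbb P\big(W_{2^j}\ge96\sqrt{xs}\,b_{2^j},\ A_{2^j}\le s2^j\big)\le\big((j+4)\log2\big)^{-2x}.\tag{19}$$
Since $4\log2>e$, the sum of the right side over $j\ge0$ is at most $Ce^{-2x}$.

**Step 4: proof of (14).** Since $W_n$ is nondecreasing and $b_{2n}\le2b_n$, it suffices to consider $n=2^j$.

Take $x=1$ and $s>\delta_R$. By the ergodic theorem, almost surely $A_n\le sn$ for all large $n$. By (19) and the Borel–Cantelli lemma,
$$\limsup_jW_{2^j}/b_{2^j}\le96\sqrt s\quad\text{a.s.}$$
Letting $R\to\infty$ and $s\to0$ gives the second part of (14).

Now take $R=0$ and $s=\ell x^3$. The maximal ergodic theorem gives $\mathbb P(\sup_nA_n/n>s)\le\delta_0/s\le7x^{-3}$. By (19),
$$\mathbb P\Big(\sup_jW_{2^j}/b_{2^j}>96\,x^2\sqrt\ell\Big)\le7x^{-3}+Ce^{-2x}\qquad(x\ge1).$$
So the probability that this supremum exceeds $y\sqrt\ell$ is at most $Cy^{-3/2}$. Integration gives the first part of (14). ∎

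### 5.3 Conclusion of the proof

By (11),
$$S_k(f)-S_k(D)=u_0-u_k+f_k-f_0 .$$
For every $R\ge0$ we have
$$\max_{0\le k\le n}f_k^2\le R^2+\sum_{k=0}^nf_k^2\mathbf 1_{|f_k|>R}.$$
Since $\|f\|_2^2\le2\ell$, this bound, the ergodic theorem and the maximal ergodic theorem show that (13) and (14) also hold for $\max_{0\le k\le n}|f_k|$. Hence they hold for $\max_{k\le n}|S_k(f)-S_k(D)|$.

Apply this to $f=X(t)$, for each $t$ with $\ell(t)<\infty$. We obtain martingale differences $D(t)$ with $\|D(t)\|_2^2\le2\ell(t)$.

To check measurability in $t$, note that $P_0H_n(D(t))=D(t)$. So (9), applied to $X(t)-D(t)$, gives
$$\|P_0H_n(X(t))-D(t)\|_2\le n^{-1/2}\|S_n(X(t)-D(t))\|_2\to0 .$$
Thus $t\mapsto D(t)$ is an almost everywhere limit of strongly measurable $L^2(\mathbb P)$-valued maps. By (L), it belongs to $\mathcal E$.

Put $\rho_n(t)=\max_{k\le n}|S_k(X(t))-S_k(D(t))|$. By (13), $\|\rho_n(t)\|_2/\sqrt n$ tends to $0$ and is bounded by the integrable function $C\sqrt{\ell(t)}$. Dominated convergence gives (3).

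By (14) and (L),
$$\mathbb E\int\sup_n\frac{\rho_n(t)}{b_n}\,\mu(dt)<\infty.$$
So, by Fubini's theorem, for almost every $\omega$ the functions $t\mapsto\rho_n(t)/b_n$ have an integrable majorant and tend to $0$ almost everywhere. Dominated convergence gives (4).

The CLT, the WIP and the ASIP now follow from (3), (4) and (T1). ∎

## 6. Proof of Corollary 3

We have $\|X(t)\|_2^2=F(t)(1-F(t))=\alpha_0(t)/2$, so $X\in\mathcal E$. Since $|X(t)|\le1$,
$$\ell(t)\le\sum_{k\ge0}\|E_0X_k(t)\|_1=\sum_{k\ge0}\alpha_k(t).$$
Thus Theorem 2 applies. Condition (5) is sufficient because
$$\alpha_k(t)\le\min\{\tilde\alpha(k),\,2F(t)(1-F(t))\}\qquad\text{and}\qquad F(t)(1-F(t))\le\mathbb P(|Y|\ge|t|).$$
Finally, $S_n(X)=n(F_n-F)$. The value of the upper limit follows from the ASIP and the law of the iterated logarithm for independent Gaussian variables in a separable Banach space [LT, Chapter 8]. ∎
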